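\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cb}{\mathsf{C}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\by}{\mathbf{y}}

\begin{document}

\title{A Short Proof of the Distortion Bounds\\ for Source Broadcast}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a short proof of the inner bound and the two outer
bounds of Yu, Li and Li for lossy transmission of a memoryless source
to $K$ receivers over a memoryless broadcast channel. The codebook is
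obtained by randomly thinning the set of all auxiliary sequences, and
the encoder and the decoders follow one and the same sampling rule.
One first-moment estimate, Jensen's inequality and the law of large
numbers then give the whole inner bound. No covering lemma, packing
lemma, variance computation or total variation approximation is needed.
Each outer bound follows by expanding one mutual information in two ways.
\end{abstract}

\section{Introduction}

Separate source and channel coding is optimal for one sender and one
receiver \cite{Shannon}, but not for a source that is broadcast to
several receivers. For the latter problem, Yu \emph{et al.}
\cite[Thm.~1]{YLL} proved an inner bound and two outer bounds on the
distortion region, valid for any number $K$ of receivers. Their outer
bounds build on the work of Reznic \emph{et al.} \cite{Reznic}, Tian
\emph{et al.} \cite{Tian}, and Khezeli and Chen \cite{Khezeli}. Their
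inner bound applies the hybrid coding of Minero \emph{et al.}
\cite{Minero} to $2^K-1$ superposed codebooks.

The inner bound accounts for most of the proof in \cite{YLL}. The
encoder is analyzed by a multilayer covering lemma, proved by the second
moment method. The decoders need a different argument: the selected
indices depend on the whole codebook, so a second encoder is run on a
sub-codebook to restore independence. Lee and Chung \cite{Lee} dealt
with the same two difficulties in a general network theorem, from which
the inner bound also follows. The simplest earlier route that we know of
is due to Yassaee \emph{et al.} \cite{OSRB}, who treated $K=2$ by
binning nested tuples of auxiliary sequences. It again rests on two
separate results, an output statistics theorem and the Slepian--Wolf
theorem, which are joined by comparing two protocols in total variation.
Muramatsu and Miyake \cite{Muramatsu} let both encoders and decoders
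sample within a bin, and likewise used one lemma for each side. Liu and
Li \cite{Liu} treated general networks by Poisson matching \cite{Li};
their conditions are tied to an ordering of the auxiliary variables and
differ in form from those of \cite{YLL}.

In another line of work, Yassaee \emph{et al.} \cite{Technique} analyzed
stochastic coders on indexed codebooks by applying Jensen's inequality
to a product of normalizing sums. In \cite{NOSRB} they used this step
for a Slepian--Wolf decoder, while the encoder side of binning was still
handled by a variance computation.

In this paper, we show that the encoder needs no argument of its own. We
borrow the nested binning of \cite{OSRB}, the sampling rule of
\cite{NOSRB,Muramatsu}, and the Jensen step of \cite{Technique}. We keep
only one bin, and we regard the sender as a receiver number $0$ who
observes the source. The first-moment estimate behind Slepian--Wolf
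decoding then serves all $K+1$ terminals at once, and the covering and
packing constraints become a single condition. There are no codeword
indices, no typical sets and no second protocol. For the outer bounds we
use the auxiliary variables of \cite{YLL} and only shorten the
calculation. None of the cited results is assumed in the proofs.

Section II fixes the model and states the estimate. Section III states
the theorem and explains the argument, and Section IV concludes. The
proofs are in the appendices.

\section{Problem Formulation and Preliminaries}

\subsection{Notation}

We write $[i:j]=\{i,\dots,j\}$, $X_{\A}=(X_j:j\in\A)$ and
$X^n=(X_1,\dots,X_n)$. Boldface letters also denote sequences of length
$n$. Logarithms are to the base $2$, and empty products equal $1$.

\subsection{Problem Formulation}

An i.i.d.\ source with pmf $p_S$ is sent over a memoryless broadcast
channel $p_{Y_{[1:K]}|X}$. Receiver $k$ has a distortion measure
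$d_k:\mathcal S\times\hat{\mathcal S}_k\to[0,\infty)$, extended to
sequences by averaging over time. The source, channel and reconstruction
alphabets are finite.

\begin{defn}
A code of length $n$ consists of a map $\mathcal S^n\to\mathcal X^n$ and
maps $\mathcal Y_k^n\to\hat{\mathcal S}_k^n$, $k\in[1:K]$. The
admissible distortion region $\D$ is the set of tuples $D_{[1:K]}$ for
which some sequence of codes satisfies
$\limsup_{n}\E d_k(S^n,\hat S_k^n)\le D_k$ for every $k$.
\end{defn}

\subsection{Random Thinning Lemma}\label{sec:thin}

Let $\A_j\subseteq[1:j-1]$, $j\in[1:N]$, be sets such that $i\in\A_j$
implies $\A_i\subseteq\A_j$, and put $\bar\A_j=\A_j\cup\{j\}$. Call
$\J\subseteq[1:N]$ \emph{closed} if $\A_j\subseteq\J$ for all $j\in\J$.
The empty set is closed.

Consider tuples $v=v_{[1:N]}$ with entries in finite alphabets. Fix
$q_1,\dots,q_N\in(0,1]$ and write $q(\J)=\prod_{j\in\J}q_j$. For every
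$j$ and every possible value $w$ of $v_{\bar\A_j}$, \emph{keep} the pair
$(j,w)$ with probability $q_j$, independently of all other pairs. For a
closed set $\B$, let
\[
\cb_{\B}=\{v_{\B}:\ (j,v_{\bar\A_j})\text{ is kept for every }j\in\B\}.
\]
Thus a given tuple lies in $\cb_\B$ with probability $q(\B)$. The next
lemma is proved in Appendix \ref{app:thin}.

\begin{lem}[Random Thinning Lemma]\label{lem:thin}
For every $v$, every closed $\B$, and every pmf $\mu$ on the tuples
indexed by $\B$,
\[
\E\bigl[\mu(\cb_\B)\,\big|\,v\in\cb_{[1:N]}\bigr]
\le q(\B)\sum_{\text{closed }\J\subseteq\B}\frac{\mu(v_\J)}{q(\J)},
\]
where $\mu(v_\J)$ is the marginal probability of $v_\J$, and
$\mu(v_\emptyset)=1$.
\end{lem}

\section{Source Broadcast}

Let $N=2^K-1$, and list the nonempty subsets of $[1:K]$ as
$\mathcal G_1,\dots,\mathcal G_N$ in order of nonincreasing size. Set
\[
\A_j=\{i:\mathcal G_j\subsetneq\mathcal G_i\},\qquad
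\B_k=\{i:k\in\mathcal G_i\}.
\]
The sets $\A_j$ are as in Section \ref{sec:thin}, and each $\B_k$ is
closed.

The region $\D^{(i)}$ consists of the tuples $D_{[1:K]}$ for which there
are a pmf $p_{V_{[1:N]}|S}$ on finite alphabets, real numbers
$r_{[1:N]}$, and functions $X=x(V_{[1:N]},S)$ and
$\hat S_k=\hat s_k(V_{\B_k},Y_k)$ such that, for all $k\in[1:K]$, we have
$\E d_k(S,\hat S_k)\le D_k$ and
\begin{align}
\sum_{j\in\J}r_j&>\sum_{j\in\J}H(V_j|V_{\A_j})-H(V_\J|S)
&&\text{for all closed }\J\ne\emptyset,\label{eq:cov}\\
\sum_{j\in\B_k\setminus\J}r_j&<\sum_{j\in\B_k\setminus\J}H(V_j|V_{\A_j})
-H(V_{\B_k\setminus\J}|Y_kV_\J)
&&\text{for all closed }\J\subsetneq\B_k.\label{eq:pack}
\end{align}

Fix a positive integer $L$. The region $\D_1^{(o)}$ consists of the
tuples for which there is a $p_{\hat S_{[1:K]}|S}$ with
$\E d_k(S,\hat S_k)\le D_k$ for all $k$ and with the following property.
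For every $p_{U_{[1:L]}|S}$ there is a
$p_{\tilde Y_{[1:K]}\tilde U_{[1:L]}X}$ such that
\begin{equation}\label{eq:o1}
I(\hat S_\A;U_\B|U_\C)\le I(Y_\A;\tilde U_\B|\tilde U_\C\tilde Y_\A)
\quad\text{for all }\A\subseteq[1:K],\ \B,\C\subseteq[1:L].
\end{equation}
Here $U_{[1:L]}$ is generated from $S$ alone, and $Y_{[1:K]}$ from $X$
alone.

The region $\D_2^{(o)}$ consists of the tuples for which there are
$p_X$, $p_{\tilde Y_{[1:K]}|S}$ and functions $\hat s_k$ with
$\E d_k(S,\hat s_k(\tilde Y_k))\le D_k$ for all $k$ and with the
following property. For every $p_{U_{[1:L]}|Y_{[1:K]}}$ there is a
$p_{\tilde U_{[1:L]}|\tilde Y_{[1:K]}}$ such that the vectors
$Z=(Y_{[1:K]},U_{[1:L]})$ and
$\tilde Z=(\tilde Y_{[1:K]},\tilde U_{[1:L]})$ satisfy
\begin{equation}\label{eq:o2}
I(S;\tilde Z_\B|\tilde Z_\C)\le I(X;Z_\B|Z_\C)
\quad\text{for all }\B,\C\subseteq[1:K+L].
\end{equation}
In \cite{YLL}, $p_{\tilde Y_{[1:K]}|S}$ is chosen after
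$p_{U_{[1:L]}|Y_{[1:K]}}$; choosing it first can only shrink the region.
As in \cite{YLL}, the alphabets of the auxiliary variables in the outer
bounds are not restricted.

The following is \cite[Thm.~1]{YLL}. It is proved in Appendix
\ref{app:main}, with the boundary points of the outer bounds treated in
Appendix \ref{app:bdry}.

\begin{thm}\label{thm:main}
For every source, every broadcast channel and every $L$,
\[
\D^{(i)}\subseteq\D\subseteq\D_1^{(o)}\cap\D_2^{(o)}.
\]
\end{thm}

\begin{rem}
The model in \cite{YLL} formally allows $d_k=+\infty$. Our proof of the
outer bounds allows this too, but the inner bound requires finite $d_k$,
as is tacitly assumed in \cite{YLL} when the error event is discarded.
Indeed, take $K=1$, a binary symmetric channel of capacity $C$ with
$0<H(S)<C<1$, and distortion $0$ if $\hat s=s$ and $+\infty$ otherwise.
Choosing $V_1=(S,X)$, with $X$ uniform and independent of $S$, gives
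$0\in\D^{(i)}$. Yet every code errs with positive probability.
\end{rem}

\begin{rem}
The converse in \cite{YLL} single-letterizes a fixed code. This places
$(D_k+\epsilon)_{k\in[1:K]}$ in both outer regions for every
$\epsilon>0$, which suffices if the regions are understood up to
closure. Appendices \ref{app:thin} and \ref{app:main} therefore replace
the entire original proof. Appendix \ref{app:bdry} is a supplement
showing that no closure has to be taken.
\end{rem}

To see why one estimate is enough, regard the sender as terminal $0$,
with $Y_0=S$ and $\B_0=[1:N]$. For $k\in[0:K]$ define
\[
\phi_k(\J)=\sum_{j\in\J}b_j-H(V_\J|Y_k),\qquad\text{where }
b_j=H(V_j|V_{\A_j})-r_j.
\]
Then \eqref{eq:cov} reads $\phi_0(\J)<\phi_0(\emptyset)$, and
\eqref{eq:pack} reads $\phi_k(\J)<\phi_k(\B_k)$. With $\J_0=\emptyset$
and $\J_k=\B_k$ for $k\ge1$, the two families of constraints say that
for each $k\in[0:K]$,
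\begin{equation}\label{eq:max}
\J_k\text{ is the unique maximizer of }\phi_k
\text{ among the closed subsets of }\B_k.
\end{equation}
For terminal $k$, the term $\J$ of the sum in Lemma \ref{lem:thin} will
have exponent $\phi_k(\J)$. So \eqref{eq:max} says that each of these
sums is dominated by one term, and this is all that the proof uses.

\section{Concluding Remarks}

We have derived the hybrid coding inner bound for $K$ receivers from one
conditional expectation. The dependence between the transmitted codeword
and the rest of the codebook causes no difficulty, because we condition
only on a tuple being kept, never on its being selected. The first event
fixes $N$ independent coins and leaves all the others untouched. Of the
sets $\A_j$ and $\B_k$ we used only the properties in Section
\ref{sec:thin}, so the proof applies to any other superposition order
with closed decoding sets.

\appendices

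\section{Proof of Lemma \ref{lem:thin}}\label{app:thin}

For a tuple $v'_\B$, let
$\J=\{j\in\B:v'_{\bar\A_j}=v_{\bar\A_j}\}$. This set is closed, since
$i\in\A_j$ implies $\bar\A_i\subseteq\bar\A_j$, and $v'_\J=v_\J$. Given
$v\in\cb_{[1:N]}$, the pairs $(j,v'_{\bar\A_j})$ with $j\in\J$ are kept,
while those with $j\in\B\setminus\J$ are unaffected by the conditioning.
Hence $v'_\B\in\cb_\B$ with conditional probability $q(\B)/q(\J)$. The
tuples $v'_\B$ that give a particular $\J$ have total $\mu$-mass at most
$\mu(v_\J)$. Summing over $\J$ proves the lemma.

\section{Proof of Theorem \ref{thm:main}}\label{app:main}

\subsection{Inner Bound}

Fix a pmf, rates and functions as in the definition of $\D^{(i)}$. We
may assume that all $b_j\ge0$. Indeed, append to each $V_j$ its own $c$
independent fair bits, ignored by $x$ and $\hat s_k$. This leaves both
sides of \eqref{eq:cov} and \eqref{eq:pack} unchanged and adds $c$ to
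every $b_j$. Let $p$ denote the i.i.d.\ pmf of
$(S^n,V_{[1:N]}^n,Y_{[1:K]}^n)$, and put $\by_0=\bs$.

\emph{Codebook Generation}: Apply the thinning of Section \ref{sec:thin}
to the alphabets $\mathcal V_j^n$, with $q_j=2^{-nb_j}$.

\emph{Encoding and Decoding}: Terminal $k\in[0:K]$ observes $\by_k$. Let
$\mu_k$ be the pmf $\bv_{\B_k}\mapsto p(\bv_{\B_k}|\by_k)$. The terminal
draws a tuple from $\mu_k$ conditioned on $\cb_{\B_k}$, or takes a fixed
tuple if this distribution is undefined. It then applies its function,
$x$ for $k=0$ and $\hat s_k$ for $k\ge1$, symbol by symbol to that tuple
and $\by_k$.

\emph{Analysis of Expected Distortion}: Fix $(\bs,\bv,\by)$ with
$p(\bs,\bv,\by)>0$. Let $g(\bs,\bv,\by)$ be the probability, averaged
over the codebook, that the source emits $\bs$, the sender draws $\bv$,
the channel outputs $\by$, and every receiver $k$ draws $\bv_{\B_k}$.
The event $\bv\in\cb_{\B_0}$ has probability $q(\B_0)$. On this event,
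terminal $k$, on seeing $\by_k$, draws $\bv_{\B_k}$ with probability
$p(\bv_{\B_k}|\by_k)/\mu_k(\cb_{\B_k})$. Since
$p(\bs)p(\bv|\bs)p(\by|\bs,\bv)=p(\bs,\bv,\by)$, we get
\[
g(\bs,\bv,\by)\ge p(\bs,\bv,\by)\,q(\B_0)
\Biggl(\prod_{k=1}^Kp(\bv_{\B_k}|\by_k)\Biggr)
\E\Biggl[\,\prod_{k=0}^K\frac1{\mu_k(\cb_{\B_k})}
\,\Bigg|\,\bv\in\cb_{\B_0}\Biggr].
\]
The function $1/(z_0\cdots z_K)=2^{-\sum_k\log z_k}$ is convex and
decreasing in each positive $z_k$. By Jensen's inequality we may thus
replace each $\mu_k(\cb_{\B_k})$ by the bound in Lemma \ref{lem:thin}.
Writing $\lambda_k(\J)=p(\bv_\J|\by_k)/q(\J)$, so that
$\lambda_0(\J_0)=1$, we obtain
\begin{equation}\label{eq:key}
g(\bs,\bv,\by)\ge p(\bs,\bv,\by)\,\rho,\qquad
\rho=\prod_{k=0}^K
\frac{\lambda_k(\J_k)}{\sum_{\text{closed }\J\subseteq\B_k}\lambda_k(\J)}
\in(0,1].
\end{equation}

Under $p$, the quantity $\frac1n\log\lambda_k(\J)$ is an average of $n$
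i.i.d.\ terms with mean $\phi_k(\J)$. By \eqref{eq:max} and the law of
large numbers, $\rho\to1$ in probability. Let $\mathcal F$ be the set of
triples with $d_k(\bs,\hat s_k(\bv_{\B_k},\by_k))\le D_k+\epsilon$ for
all $k$, where $\epsilon>0$. Then also $p(\mathcal F)\to1$. Summing
\eqref{eq:key} over $\mathcal F$ shows that, with probability tending to
$1$, the scheme has distortion at most $D_k+\epsilon$ at every receiver
$k$ simultaneously.

The scheme is a mixture of deterministic codes, since each terminal can
make its draws in advance for all possible observations. One of these
codes has at least the average probability of success. As the $d_k$ are
bounded, it satisfies $\E d_k(S^n,\hat S_k^n)\le D_k+\epsilon+o(1)$ for
all $k$. Letting $\epsilon\to0$ slowly with $n$ gives
$D_{[1:K]}\in\D$.

\subsection{Outer Bound $\D_1^{(o)}$}\label{app:o1}

Fix a code of length $n$. Let $Q$ be uniform on $[1:n]$ and independent
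of everything else, and put
$(S,X,Y_k,\hat S_k)=(S_Q,X_Q,Y_{k,Q},\hat S_{k,Q})$. Then
$\E d_k(S,\hat S_k)$ is the distortion of the code. We use the chain
rule in the form
\begin{equation}\label{eq:chain}
\tfrac1nI(F^n;G|W)=I(F_Q;G|WF^{Q-1}Q).
\end{equation}

Generate $U_{[1:L]}^n$ from $S^n$ through the memoryless channel
$p_{U_{[1:L]}|S}$. Put $U_l=U_{l,Q}$, $\tilde U_l=U_l^n$ and
$\tilde Y_k=(Y_k^{Q-1},Q)$. Then
$(\tilde Y_{[1:K]},\tilde U_{[1:L]})\to X\to Y_{[1:K]}$ and
$U_{[1:L]}\to S\to\hat S_{[1:K]}$ are Markov chains. For
$\A\ne\emptyset$, applying \eqref{eq:chain} to each argument in turn
gives
\begin{align*}
I(Y_\A;\tilde U_\B|\tilde U_\C\tilde Y_\A)
=\tfrac1nI(Y_\A^n;U_\B^n|U_\C^n)
&=I(U_\B;Y_\A^n|U_\C^nU_\B^{Q-1}Q)\\
&=I(U_\B;Y_\A^nU_\C^nU_\B^{Q-1}Q|U_\C)\ge I(U_\B;\hat S_\A|U_\C).
\end{align*}
The third equality holds because $U_{[1:L]}^n$ is i.i.d., and the
inequality because $\hat S_\A$ is a function of $(Y_\A^n,Q)$. This
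proves \eqref{eq:o1}, the case $\A=\emptyset$ being trivial.

\subsection{Outer Bound $\D_2^{(o)}$}\label{app:o2}

Now generate $U_{[1:L]}^n$ from $Y_{[1:K]}^n$ through the memoryless
channel $p_{U_{[1:L]}|Y_{[1:K]}}$. Put $Z^n=(Y_{[1:K]}^n,U_{[1:L]}^n)$,
$Z_i=Z_{i,Q}$ and $\tilde Z_i=(Z_i^n,S^{Q-1},Q)$. Then $\hat S_k$ is a
function of $\tilde Y_k$, the chain
$S\to\tilde Y_{[1:K]}\to\tilde U_{[1:L]}$ is Markov, and $p_X$ and
$p_{\tilde Y_{[1:K]}|S}$ depend only on the code. By \eqref{eq:chain},
\begin{align*}
I(S;\tilde Z_\B|\tilde Z_\C)
=\tfrac1nI(S^n;Z_\B^n|Z_\C^n)
&=I(Z_\B;S^n|Z_\C^nZ_\B^{Q-1}Q)\\
&\le I(Z_\B;XS^nZ_\C^nZ_\B^{Q-1}Q|Z_\C)=I(Z_\B;X|Z_\C).
\end{align*}
For $\C=\emptyset$, the first equality also uses the independence of $S$
and $(S^{Q-1},Q)$. The last equality holds because the channel from
$X^n$ to $Z^n$ is memoryless. This proves \eqref{eq:o2}.

So the distortion tuple of every code lies in both outer regions. Hence
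so does $(D_k+\epsilon)_{k\in[1:K]}$, for every $D_{[1:K]}\in\D$ and
every $\epsilon>0$.

\section{Boundary Points of the Outer Bounds}\label{app:bdry}

To remove $\epsilon$, we take weak limits of posteriors, as in
\cite{Arieli}, and realize the limits by secret sharing. Secret sharing
was used to realize prescribed information quantities in \cite{Ibinson}.

\begin{lem}\label{lem:limit}
For each $n$, let $\xi^{(n)},W_1^{(n)},\dots,W_m^{(n)}$ be random
variables, and let $\ell_i^{(n)}$ be a function of $W_i^{(n)}$. Assume
that $\xi^{(n)}$ and the $\ell_i^{(n)}$ take values in fixed finite
sets. For $\T\subseteq[1:m]$, let $\pi_\T^{(n)}$ be the conditional pmf
of $\xi^{(n)}$ given $W_\T^{(n)}$. Suppose that
$(\xi^{(n)},\ell^{(n)},\pi^{(n)})$ converges in law to $(\xi,\ell,\pi)$,
and put $M_\T=(\ell_\T,(\pi_{\T'})_{\T'\subseteq\T})$. Then there are
$W_1,\dots,W_m$, with $\ell_i$ a coordinate of $W_i$, such that for
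every $\T$ the conditional pmf of $\xi$ given $W_\T$ is $\pi_\T$, and
the law of $(\xi,W_\T)$ is determined by that of $(\xi,M_\T)$.
\end{lem}

\begin{proof}
For continuous $f$, the identity
$\E[(1\{\xi=a\}-\pi_\T(a))f(M_\T)]=0$ holds for each $n$ and passes to
the limit. Thus $\pi_\T$ is the conditional pmf of $\xi$ given $M_\T$.

Let $\Xi$ be the alphabet of $\xi$, and view the pmfs on $\Xi$ as points
of the torus $(\mathbb R/2\mathbb Z)^\Xi$. Independently for each
nonempty $\T'$, write $\pi_{\T'}$ as a uniformly random sum of $|\T'|$
points of the torus, one share for each $i\in\T'$. Any proper subfamily
of these shares is i.i.d.\ uniform, whatever the value of $\pi_{\T'}$.
Let $W_i$ consist of $\ell_i$ and all the shares of $i$. Since
$\pi_\emptyset$ is constant, $M_\T$ is a function of $W_\T$. Conversely,
given $(\xi,\ell,\pi)$, the law of $W_\T$ is a fixed function of $M_\T$.
Both claims follow.
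\end{proof}

Let $D_{[1:K]}\in\D$, and take a sequence of codes achieving it. By
compactness, pass to a subsequence along which $p_X$ converges, and so
does the joint law of $S$, $\hat S_{[1:K]}$ and the conditional pmfs of
$S$ given the variables $\tilde Y_\T$, $\T\subseteq[1:K]$, of Appendix
\ref{app:o2}. These limits do not involve $U_{[1:L]}$. They satisfy
$\E d_k(S,\hat S_k)\le D_k$, because expected distortion is lower
semicontinuous in the pmf. Given a channel generating $U_{[1:L]}$, apply
Lemma \ref{lem:limit} along a further subsequence as follows.

For $\D_1^{(o)}$, take $\xi=X$, constant $\ell_i$, and
$W=(\tilde Y_{[1:K]},\tilde U_{[1:L]})$ from Appendix \ref{app:o1}. The
right side of \eqref{eq:o1} is a difference of terms $H(Y_\A|W_\T)$.
Each is the mean of a continuous function of $\pi_\T$, and so converges
to its value for the limit variables. The left side is continuous in
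$p_{S\hat S_{[1:K]}}$. Hence \eqref{eq:o1} holds in the limit.

For $\D_2^{(o)}$, take $\xi=S$ and $W=\tilde Z$ from Appendix
\ref{app:o2}, with $\ell_k=\hat S_k$ for $k\le K$ and the other $\ell_i$
constant. The terms $H(S|W_\T)$ converge for the same reason, and the
right side of \eqref{eq:o2} is continuous in $p_X$. Hence \eqref{eq:o2}
and $I(S;\tilde U_{[1:L]}|\tilde Y_{[1:K]})=0$ hold in the limit. By the
last claim of Lemma \ref{lem:limit}, the resulting
$p_{\tilde Y_{[1:K]}|S}$ was already fixed by the first subsequence.
Therefore $D_{[1:K]}\in\D_1^{(o)}\cap\D_2^{(o)}$.

\end{document}
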